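\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\Capa}{\mathop{\rm Cap}\nolimits^s_\Omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Multiple fractional eigenvalues in perforated domains]{On the expansion of multiple fractional Dirichlet eigenvalues\\ in perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Felli, Roychowdhury and Siclari on the first-order variation of a possibly multiple Dirichlet eigenvalue of the fractional Laplacian, when a compact set of small capacity is removed from the domain. We correct each eigenfunction by subtracting its product with the capacitary potential of the hole. An elementary commutator estimate shows that this correction is optimal to first order, and the min-max principle gives the expansion. The argument also yields a power rate for the remainder.
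\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the first-order effect of a small hole on the Dirichlet spectrum of the fractional Laplacian. Our aim is to derive it directly from the variational characterization of the eigenvalues, for any multiplicity and with no regularity of the hole or of the domain.

For the classical Laplacian, the role of capacity in this problem goes back to Rauch and Taylor \cite{RT}. Courtois \cite{courtois} expanded simple and multiple eigenvalues in terms of the capacity and the equilibrium measure of the hole, and Flucher \cite{flucher} treated holes shrinking to a point. Finer expansions are obtained in \cite{AFHL,ALM} by means of the $u$-capacity, that is, the least energy of a function which agrees on the hole with an eigenfunction $u$. Abstract versions of this approach are developed in \cite{BS} for simple eigenvalues and in \cite{BORS} for multiple ones. There the leading term is expressed through an auxiliary minimization problem, which has to be analyzed in each application.

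In the fractional setting, Abatangelo, Felli and Noris \cite{AFN} proved spectral stability and expanded simple eigenvalues in terms of a fractional $u$-capacity. The counterpart of Courtois' theorem was recently established by Felli, Roychowdhury and Siclari \cite[Theorem 2.2]{FRS}. Their proof, the only one we know of, has two parts. The first compares the $u$-capacity with the integral of $u^2$ against the equilibrium measure. It uses the Caffarelli--Silvestre extension \cite{CS}, an approximation of the hole by smooth $(N+1)$-dimensional sets, regularity and comparison results for the approximating potentials, and a passage to the limit in boundary integrals. The second part relates $u$-capacities to eigenvalues, through the stability theorem of \cite{AFN} and Colin de Verdi\`ere's lemma on small eigenvalues \cite{CdV}.

The purpose of the present paper is to prove the same theorem without any of these tools, and without $u$-capacities. If $v_K$ is the capacitary potential of the hole $K$ and $\zeta$ is a fixed cut-off function, we work with the explicit product $w=\zeta uv_K$. Moving the smooth factor $\zeta u$ from one side of the energy form to the other produces an error controlled by the $L^2$-norm of $v_K$, which is negligible compared with its energy norm. This one observation gives the energy of $w$, and also shows that $w$ is almost orthogonal to the functions vanishing on $K$. Matching upper and lower bounds for the eigenvalues follow.

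The ingredients have well-known precedents. Test functions of the form $u(1-v_K)$ are a standard source of upper bounds, see \cite{BC,AFN}, and a similar product is used in the proof of \cite[Lemma 5.4]{FRS}. Moving a smooth factor off a capacitary potential is the device used in homogenization by Cioranescu and Murat \cite{CM}. The commutator estimate is an elementary case of the pseudodifferential calculus, and the absorption of a cross term by the spectral gap is the mechanism behind the lemma of \cite{CdV}. Our contribution is to observe that the explicit product suffices for the lower bound as well as for the upper one, so that nothing else is needed.

The next section fixes the notation and contains the precise statements.

\section{Statement of the main results}

\subsection{Setting of the problem}\label{ss:setting}
Throughout the paper, $N\geq1$, $s\in(0,\min\{1,N/2\})$, and $\Omega\subset\R^N$ is a nonempty bounded open set. Functions on $\Omega$ are real valued and extended by zero to $\R^N$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$, $\hat f$ for the unitary Fourier transform of $f$, and
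\[
(f,g)_s=\int_{\R^N}|\xi|^{2s}\hat f(\xi)\overline{\hat g(\xi)}\,d\xi,\qquad \|f\|_s=(f,f)_s^{1/2}.
\]
Thus $\|\cdot\|_s$ is a constant multiple of the Gagliardo norm. For a nonempty bounded open set $U$, let $\mathcal D^{s,2}(U)$ be the completion of $C_c^\infty(U)$ with respect to $\|\cdot\|_s$. This space is compactly embedded in $L^2(U)$, see \cite[Theorems 6.5 and 7.1]{DPV}. Hence the problem
\[
u\in\mathcal D^{s,2}(U),\qquad (u,g)_s=\lambda\int_U ug\,dx\quad\text{for all }g\in\mathcal D^{s,2}(U)
\]
has eigenvalues $0<\lambda_1^s(U)\leq\lambda_2^s(U)\leq\dots\to+\infty$ and an orthonormal basis of $L^2(U)$ made of eigenfunctions, and
\begin{equation}\label{eq:minmax}
\lambda_k^s(U)=\min_{\substack{V\subset\mathcal D^{s,2}(U)\\ \dim V=k}}\ \max_{f\in V\setminus\{0\}}\frac{\|f\|_s^2}{\|f\|_2^2}.
\end{equation}
For a compact set $K\subset\Omega$, we abbreviate
\[
H=\mathcal D^{s,2}(\Omega),\qquad H_K=\mathcal D^{s,2}(\Omega\setminus K)\subset H.
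\]

The only regularity result we need is the standard interior one: if $u\in H$ weakly solves $(-\Delta)^su=\lambda u+a$ in $\Omega$ for some $\lambda,a\in\R$, then $u\in C^\infty(\Omega)$. Indeed, if $\chi\in C_c^\infty(\R^N)$ equals $1$ near $0$, then $p(\xi)=(1-\chi(\xi))|\xi|^{2s}-\lambda$ is an elliptic symbol and $p(D)u$ is smooth in $\Omega$, and elliptic pseudodifferential operators preserve singular supports \cite[Section 18.1]{hormander}.

\subsection{Capacitary potentials and equilibrium measures}
We recall from \cite{AFN,FRS} the objects which enter the statement.

\begin{definition}
Let $K\subset\Omega$ be compact and let $\zeta\in C_c^\infty(\Omega)$ be equal to $1$ near $K$. The \emph{$s$-fractional capacity} of $K$ in $\Omega$ is
\[
\Capa(K)=\min\{\|g\|_s^2: g\in\zeta+H_K\}.
\]
The unique minimizer $v_K$ is the \emph{capacitary potential} of $K$.
\end{definition}

The closed affine space $\zeta+H_K$ does not depend on $\zeta$, since it is the closure of the set of functions in $C_c^\infty(\Omega)$ which equal $1$ near $K$. By minimality,
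\begin{equation}\label{eq:v}
v_K-\zeta\in H_K\qquad\text{and}\qquad (v_K,h)_s=0\quad\text{for all }h\in H_K.
\end{equation}
If $g,\varphi\in C_c^\infty(\Omega)$, $g=1$ near $K$ and $\varphi\geq0$, then $\min\{g+\varphi,1\}\in\zeta+H_K$. Since truncation does not increase the Gagliardo norm, letting $g\to v_K$ we get $\|v_K+\varphi\|_s\geq\|v_K\|_s$. Hence the distribution $(v_K,\cdot)_s$ is nonnegative, and there is a Radon measure $\mu_K$ on $\Omega$, the \emph{$s$-equilibrium measure} of $K$, such that
\begin{equation}\label{eq:mu}
(v_K,\varphi)_s=\int_\Omega\varphi\,d\mu_K\quad\text{for all }\varphi\in C_c^\infty(\Omega).
\end{equation}
By \eqref{eq:v}, $\mu_K$ is supported in $K$ and has mass $(v_K,\zeta)_s=\|v_K\|_s^2=\Capa(K)$.

\subsection{Main results}
We fix an eigenvalue $\lambda$ of $\Omega$, of multiplicity $m_0\geq1$, and the index $n_0$ for which
\begin{equation}\label{eq:mult}
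\lambda=\lambda_{n_0}^s(\Omega)=\dots=\lambda_{n_0+m_0-1}^s(\Omega).
\end{equation}
Let $E$ be its eigenspace, endowed with the scalar product of $L^2(\Omega)$. For a Radon measure $\nu$ with compact support in $\Omega$, we denote by $\beta_1(\nu)\leq\dots\leq\beta_{m_0}(\nu)$ the eigenvalues of the nonnegative bilinear form
\[
r_\nu(u,u')=\int_\Omega uu'\,d\nu,\qquad u,u'\in E.
\]
We consider sequences $\{K_n\}_{n\in\N}$ with the following properties:
\begin{enumerate}
\item[(K1)] each $K_n$ is a compact subset of $\Omega$ with $\Capa(K_n)>0$;
\item[(K2)] $\Capa(K_n)\to0$;
\item[(K3)] $\mathop{\rm dist}(K_n,\partial\Omega)>\delta$ for some $\delta>0$ and all $n$;
\item[(K4)] the measures $\tilde\mu_n=\mu_{K_n}/\Capa(K_n)$ converge to a Radon measure $\tilde\mu$ on $\Omega$, in the sense that $\int_\Omega\varphi\,d\tilde\mu_n\to\int_\Omega\varphi\,d\tilde\mu$ for all $\varphi\in C_c^0(\Omega)$.
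\end{enumerate}
By (K3), $\tilde\mu$ has compact support in $\Omega$. The following is \cite[Theorem 2.2]{FRS}.

\begin{theorem}\label{t:main}
Let $\lambda$ be an eigenvalue of multiplicity $m_0$ as in \eqref{eq:mult}, and let $\{K_n\}_{n\in\N}$ satisfy {\rm (K1)--(K4)}. Then, for $1\leq i\leq m_0$,
\[
\lambda_{n_0+i-1}^s(\Omega\setminus K_n)=\lambda+\beta_i(\tilde\mu)\Capa(K_n)+o\big(\Capa(K_n)\big)\quad\text{as }n\to\infty.
\]
\end{theorem}

For completeness, we also recover the two splitting results \cite[Theorems 2.4 and 2.5]{FRS}. Compact sets $K(\e)\subset\Omega$, $\e>0$, are said to \emph{concentrate} at a compact set $K\subset\Omega$ if every open neighborhood of $K$ contains $K(\e)$ for all small $\e$.

\begin{corollary}\label{c:split}
Let $K(\e)$ concentrate at $K$, let $c(\e)=\Capa(K(\e))$, and let $u_1,\dots,u_{m_0}$ be an orthonormal basis of $E$.
\begin{enumerate}[\rm (i)]
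\item Assume that $m_0\geq2$, $c(\e)>0$ for all $\e$, $\Capa(K)=0$, and that $K$ lies in one connected component of $\Omega\setminus\bigcup_ju_j^{-1}(0)$. Then, for small $\e$ and $1\leq i\leq m_0$, the multiplicity of $\lambda^s_{n_0+i-1}(\Omega\setminus K(\e))$ is less than $m_0$.
\item If $K=\{x_0\}$, then $\lambda^s_{n_0+i-1}(\Omega\setminus K(\e))=\lambda+\beta_ic(\e)+o(c(\e))$ as $\e\to0^+$, with $\beta_i=0$ for $1\leq i<m_0$ and $\beta_{m_0}=\sum_ju_j^2(x_0)$.
\end{enumerate}
\end{corollary}

The remaining two sections contain the proofs. In Section \ref{s:pot} we estimate the product of a capacitary potential with a smooth function. In Section \ref{s:eig} we use these products to bound the eigenvalues from both sides.

\section{Products with capacitary potentials}\label{s:pot}

We begin by showing that the $L^2$-norm of the potential is negligible. This is the first assertion of \cite[Lemma 4.2]{FRS}; here it is read off from \eqref{eq:mu}.

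\begin{lemma}\label{l:small}
If {\rm (K1)} and {\rm (K2)} hold, then $\|v_{K_n}\|_2=o\big(\sqrt{\Capa(K_n)}\big)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $c_n=\Capa(K_n)$ and $z_n=v_{K_n}/\sqrt{c_n}$. Then $\|z_n\|_s=1$ and, by \eqref{eq:mu}, $|(z_n,\varphi)_s|\leq\sqrt{c_n}\,\|\varphi\|_\infty\to0$ for all $\varphi\in C_c^\infty(\Omega)$. Hence $z_n\to0$ weakly in $H$, and therefore strongly in $L^2(\Omega)$.
\end{proof}

Next comes the commutator estimate. For $\phi\in C_c^\infty(\Omega)$, let
\[
M(\phi)=\int_{\R^N}(1+|\xi|^2)|\hat\phi(\xi)|\,d\xi,
\]
and note that $\|\phi\|_\infty\leq M(\phi)$.

\begin{lemma}\label{l:comm}
There exists $C>0$, depending only on $N,s,\Omega$, such that, for all $\phi\in C_c^\infty(\Omega)$ and $f,g\in H$, we have $\phi f\in H$, $\|\phi f\|_s\leq CM(\phi)\|f\|_s$, and
\begin{equation}\label{eq:comm}
|(\phi f,g)_s-(f,\phi g)_s|\leq CM(\phi)\|f\|_2\|g\|_s.
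\end{equation}
\end{lemma}

\begin{proof}
By density, it is enough to prove the two inequalities for $f,g\in C_c^\infty(\Omega)$. We have
\[
\widehat{\phi f}=(2\pi)^{-N/2}\hat\phi*\hat f,\qquad \big||\xi|^s-|\eta|^s\big|\leq|\xi-\eta|^s,
\]
so Young's convolution inequality gives $\|\phi f\|_s\leq M(\phi)(\|f\|_2+\|f\|_s)$. Moreover,
\[
(\phi f,g)_s-(f,\phi g)_s=(2\pi)^{-N/2}\iint\big(|\xi|^{2s}-|\eta|^{2s}\big)\hat\phi(\xi-\eta)\hat f(\eta)\overline{\hat g(\xi)}\,d\eta\,d\xi,
\]
where
\[
\big||\xi|^{2s}-|\eta|^{2s}\big|\leq|\xi-\eta|^s\big(2|\xi|^s+|\xi-\eta|^s\big)\leq2(1+|\xi-\eta|^2)(1+|\xi|^s).
\]
By the Cauchy--Schwarz and Young inequalities, the left-hand side of \eqref{eq:comm} is thus at most $2M(\phi)\|f\|_2(\|g\|_2+\|g\|_s)$. Both claims follow, since $\|\cdot\|_2\leq C\|\cdot\|_s$ on $H$.
\end{proof}

Since multiplication by $\phi\in C_c^\infty(\Omega)$ is continuous on $H$, approximation by test functions shows that
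\begin{equation}\label{eq:ideal}
\phi H_K\subset H_K,\qquad\text{and}\qquad(1-\phi)H\subset H_K\ \text{ if $\phi=1$ near $K$}.
\end{equation}

\begin{lemma}\label{l:prod}
Let $K\subset\Omega$ be compact, let $\zeta\in C_c^\infty(\Omega)$ be equal to $1$ near $K$, and let $u\in H\cap C^\infty(\Omega)$. Then $w=\zeta uv_K$ satisfies $u-w\in H_K$, $\|w\|_2\leq C\|v_K\|_2$, and
\[
|(w,h)_s|\leq C\|v_K\|_2\|h\|_s\quad\text{for all }h\in H_K,\qquad
\Big|\|w\|_s^2-\int_\Omega u^2\,d\mu_K\Big|\leq C\|v_K\|_2\|v_K\|_s,
\]
where $C$ depends only on $N,s,\Omega$ and on an upper bound for $M(\zeta u)$.
\end{lemma}

\begin{proof}
Let $\phi=\zeta u$. By \eqref{eq:v} and \eqref{eq:ideal}, $u-w=(1-\zeta^2)u+\phi(\zeta-v_K)\in H_K$, and the bound on $\|w\|_2$ is clear. We now apply \eqref{eq:comm} twice with $f=v_K$. The choice $g=h\in H_K$ gives the estimate for $(w,h)_s$, because $(v_K,\phi h)_s=0$. The choice $g=w$ gives the last estimate, because $\|w\|_s\leq C\|v_K\|_s$ and, since $\phi^2(v_K-\zeta)\in H_K$,
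\[
(v_K,\phi w)_s=(v_K,\phi^2v_K)_s=(v_K,\phi^2\zeta)_s=\int_\Omega u^2\,d\mu_K.\qedhere
\]
\end{proof}

\section{Expansions of multiple eigenvalues}\label{s:eig}

In this section, we prove an estimate for a single hole and then deduce Theorem \ref{t:main} from it.

\begin{proposition}\label{p:est}
Let $\lambda$ be as in \eqref{eq:mult} and let $L\subset\Omega$ be compact. There exist $C,c_0>0$ such that, for every compact set $K\subset L$ with $c:=\Capa(K)\leq c_0$ and every $1\leq i\leq m_0$,
\begin{equation}\label{eq:est}
\big|\lambda^s_{n_0+i-1}(\Omega\setminus K)-\lambda-\beta_i(\mu_K)\big|\leq C\rho,\qquad\text{where }\rho=\sqrt c\,\|v_K\|_2+c^2.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $L$. We assume $c_0\leq1$, denote by $C$ various constants independent of $K$, and write
\[
k=n_0+i-1,\qquad b=\beta_i(\mu_K),\qquad v=v_K,\qquad\lambda_j=\lambda_j^s(\Omega).
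\]
Let $\{e_j\}_{j\geq1}$ be an orthonormal basis of $L^2(\Omega)$ of eigenfunctions associated with $\{\lambda_j\}_{j\geq1}$, chosen so that $e_{n_0},\dots,e_{n_0+m_0-1}$ diagonalize $r_{\mu_K}$ with eigenvalues in nondecreasing order. Let $\Pi$ be the $L^2$-orthogonal projection onto $F=\mathop{\rm span}\{e_j:\lambda_j\leq\lambda\}$. The space $F$ is finite dimensional and independent of $K$, so that
\begin{equation}\label{eq:F}
\sup_L|u|\leq M(\zeta u)\leq C\|u\|_2\quad\text{for all }u\in F.
\end{equation}
In particular, $0\leq b\leq Cc$. Since $\|v\|_2\leq C\|v\|_s=C\sqrt c$, we also have $\|v\|_2^2\leq C\rho$ and $\rho\leq Cc$.

For $f,g\in H$, with coefficients $f_j,g_j$ in the basis $\{e_j\}$, let
\[
q(f,g)=(f,g)_s-\lambda\int_\Omega fg\,dx=\sum_j(\lambda_j-\lambda)f_jg_j,\qquad q(f)=q(f,f).
\]
Choose $\gamma\in(0,1)$ such that $\lambda-\lambda_j\geq\gamma$ whenever $\lambda_j<\lambda$, and $\lambda_j-\lambda\geq\gamma\lambda_j$ whenever $\lambda_j>\lambda$. A termwise comparison gives
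\begin{equation}\label{eq:gap}
q(g)\geq\gamma\|g\|_s^2-\lambda\|\Pi g\|_2^2\quad\text{for all }g\in H.
\end{equation}
Finally, if $u\in F$, $\|u\|_2\leq1$ and $w=\zeta uv$, then Lemma \ref{l:prod} and \eqref{eq:F} show that $u-w\in H_K$ and
\begin{equation}\label{eq:w}
\|w\|_2\leq C\|v\|_2,\qquad
|q(w,h)|\leq C\|v\|_2\|h\|_s\ \text{ for }h\in H_K,\qquad
\Big|q(w)-\int_\Omega u^2\,d\mu_K\Big|\leq C\rho.
\end{equation}

\smallskip\noindent\emph{Upper bound.}
Let $u\in\mathop{\rm span}\{e_1,\dots,e_k\}$ with $\|u\|_2=1$, and let $w=\zeta uv$. Let $u_0$ be the projection of $u$ onto $E$ and $t=\|u-u_0\|_2$. By the series for $q$, by \eqref{eq:F}, and by the choice of the basis,
\[
q(u)\leq-\gamma t^2,\qquad|q(u,w)|\leq\lambda t\|w\|_2,\qquad
\int_\Omega u^2\,d\mu_K\leq\int_\Omega u_0^2\,d\mu_K+Cct\leq b+Cct.
\]
Using \eqref{eq:w} and then maximizing over $t$, we obtain
\[
q(u-w)\leq-\gamma t^2+C(\|v\|_2+c)\,t+b+C\rho\leq b+C\rho.
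\]
Moreover, $\|u-w\|_2\geq1-C\|v\|_2\geq\frac12$ if $c_0$ is small. Hence the linear map $u\mapsto u-\zeta uv$ sends $\mathop{\rm span}\{e_1,\dots,e_k\}$ onto a $k$-dimensional subspace of $H_K$. Since $b\|v\|_2\leq C\rho$, \eqref{eq:minmax} yields
\begin{equation}\label{eq:upper}
\lambda_k^s(\Omega\setminus K)-\lambda\leq\frac{b+C\rho}{(1-C\|v\|_2)^2}\leq b+C\rho.
\end{equation}

\smallskip\noindent\emph{Lower bound.}
The span of the first $k$ eigenfunctions of $\Omega\setminus K$ contains a function $f$ with $\|f\|_2=1$ which is $L^2$-orthogonal to $e_1,\dots,e_{k-1}$. It satisfies $q(f)\leq\lambda_k^s(\Omega\setminus K)-\lambda$, so it is enough to prove that $q(f)\geq b-C\rho$.

The function $u=\Pi f$ belongs to $\mathop{\rm span}\{e_k,\dots,e_{n_0+m_0-1}\}\subset E$, and hence $q(f)=q(f-u)$. By \eqref{eq:gap} and \eqref{eq:upper}, $\gamma\|f-u\|_s^2\leq q(f)\leq Cc$. Therefore $\|u\|_2^2=1-\|f-u\|_2^2\geq1-Cc$, and
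\begin{equation}\label{eq:ub}
\int_\Omega u^2\,d\mu_K\geq b\|u\|_2^2\geq b-Cc^2.
\end{equation}
Let $w=\zeta uv$ and $h=f-(u-w)$. Then $h\in H_K$, $f-u=h-w$, and $\Pi h=\Pi w$. By \eqref{eq:gap} and \eqref{eq:w},
\begin{align*}
q(f)=q(h)-2q(w,h)+q(w)&\geq\gamma\|h\|_s^2-C\|v\|_2^2-C\|v\|_2\|h\|_s+q(w)\\
&\geq q(w)-C\|v\|_2^2\geq\int_\Omega u^2\,d\mu_K-C\rho,
\end{align*}
where the second inequality follows by minimizing over $\|h\|_s$. Together with \eqref{eq:ub}, this gives $q(f)\geq b-C\rho$.
\end{proof}

It remains to pass to the limit along the sequence of holes.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $c_n=\Capa(K_n)$. By (K3), all the sets $K_n$ lie in the compact set $L=\{x\in\Omega:\mathop{\rm dist}(x,\partial\Omega)\geq\delta\}$. Proposition \ref{p:est} and Lemma \ref{l:small} give
\[
\lambda^s_{n_0+i-1}(\Omega\setminus K_n)=\lambda+\beta_i(\tilde\mu_n)\,c_n+o(c_n).
\]
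The measures $\tilde\mu_n$ and $\tilde\mu$ are supported in $L$, and the elements of $E$ are continuous in $\Omega$. Thus (K4) implies that $r_{\tilde\mu_n}\to r_{\tilde\mu}$ on the finite-dimensional space $E$, so that $\beta_i(\tilde\mu_n)\to\beta_i(\tilde\mu)$.
\end{proof}

\begin{remark}
The right-hand side of \eqref{eq:est} is $O\big(c^{1+s/(N+2s)}\big)$, uniformly for $K\subset L$. To see this, let $\tau\in H\cap C^\infty(\Omega)$ solve $(-\Delta)^s\tau=1$ in $\Omega$. Since $v_K\geq0$ (see \cite[Section 2.4]{AFN}), we deduce from \eqref{eq:v}, \eqref{eq:mu} and \eqref{eq:ideal} that
\[
\|v_K\|_1=(v_K,\tau)_s=(v_K,\zeta\tau)_s=\int_\Omega\tau\,d\mu_K\leq Cc.
\]
Splitting the integral of $|\hat v_K|^2$ at $|\xi|=R$ gives $\|v_K\|_2^2\leq CR^Nc^2+R^{-2s}c$. For $c>0$, the choice $R=c^{-1/(N+2s)}$ yields $\|v_K\|_2^2\leq Cc^{1+2s/(N+2s)}$, and the claim follows.
\end{remark}

We end with the splitting results, which are deduced from Theorem \ref{t:main} as in \cite{FRS}.

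\begin{proof}[Proof of Corollary \ref{c:split}]
Since $N>2s$, rescaling a bump function shows that points have zero capacity, so $\Capa(K)=0$ in both cases. A test function equal to $1$ near $K$ is also equal to $1$ near $K(\e)$ for small $\e$; hence $c(\e)\to0$. Proposition \ref{p:est}, applied to each eigenvalue of $\Omega$, shows that $\lambda_j^s(\Omega\setminus K(\e))\to\lambda_j^s(\Omega)$ for all $j$, with equality when $c(\e)=0$. By weak compactness, every sequence $\e_n\to0^+$ with $c(\e_n)>0$ has a subsequence along which (K1)--(K4) hold, and $\tilde\mu$ is then a probability measure on $K$.

If (i) failed, the $m_0$ eigenvalues converging to $\lambda$ would all coincide along such a subsequence. By Theorem \ref{t:main}, $r_{\tilde\mu}$ would be a multiple of the scalar product, so that $\int_Ku_1u_2\,d\tilde\mu=0$. This is impossible, because $u_1u_2$ is nonzero and of constant sign on $K$.

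In case (ii), $\tilde\mu=\delta_{x_0}$ for every such subsequence. The matrix of $r_{\tilde\mu}$ is $(u_j(x_0)u_l(x_0))_{jl}$, which has rank at most one and trace $\sum_ju_j^2(x_0)$. Its eigenvalues are therefore the numbers $\beta_i$ of the statement, and Theorem \ref{t:main} gives the conclusion.
\end{proof}

\end{document}
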